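\documentclass[american]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Numerically Trivial Fibrations of Closed Positive Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Reduction Map Theorem is proven for all closed positive $(1,1)$-currents on compact complex manifolds bimeromorphic to K\"ahler manifolds. It uses Tsuji's original intersection numbers, and its exceptional set is a countable union of analytic subsets instead of a pluripolar set. The current descends to the base up to divisors, and Lelong numbers decide exactly when the map is almost holomorphic. Without a K\"ahler assumption, reduction maps exist on surfaces but not on all threefolds.
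\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Tsuji \cite{Tsu00} attached intersection numbers with curves to a line bundle $L$ with a positive singular hermitian metric $h$ on a projective manifold. He asserted that there is an almost holomorphic fibration which, through a very general point, contracts precisely the curves of intersection number zero. The authors of \cite{BCE02} constructed such a fibration for nef line bundles and the usual intersection numbers. For singular metrics they showed that it need not be almost holomorphic, and they asked whether the rest of the assertion is true \cite[\S 3]{BCE02}. Eckl's Reduction Map Theorem \cite[Thm.~1.7]{Eck04a} treats a modified problem: the metric is restricted to the curve before multiplier ideals are taken, and the exceptional sets are only required to be pluripolar.

This note solves the problem with Tsuji's numbers and with very general points. Neither projectivity nor a line bundle is needed. Since a K\"ahler manifold may contain no curves, numerical triviality has to be defined in all dimensions. Call a set \textbf{thin} if it lies in a countable union of proper analytic subsets. For a closed positive $(1,1)$-current $T$, the set $E_+(T)$ of points with positive Lelong number is thin by Siu's theorem.

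\begin{Def}\label{triv-def}
Let $T$ be a closed positive $(1,1)$-current on a compact complex manifold $X$. Let $Z\not\subset E_+(T)$ be a subvariety with desingularization $g:V\to Z$, and let $G_m$ be the divisorial part of the ideal $\cI(mT)\cdot\cO_V$. Then $Z$ is \textbf{numerically trivial} if the Bott--Chern classes $g^*\{T\}-\frac1m\{G_m\}$ tend to $0$. If $Z=C$ is a curve, put
\[ T.C:=\{T\}.C-\lim_{m\to\infty}\frac1m\deg G_m . \]
\end{Def}

\noindent
If $T$ is the curvature current of $(L,h)$, then $T.C$ is Tsuji's number. A projective subvariety $Z\not\subset E_+(T)$ is numerically trivial iff $T.C=0$ for all curves $C\subset Z$ not contained in $E_+(T)$. Both facts are checked in section~\ref{int-sec}.

Recall that a compact manifold is in Fujiki's class $\mathcal C$ if it is bimeromorphic to a K\"ahler manifold. The fibres $F_y\subset X$ of a meromorphic map $X\dashrightarrow Y$ are by definition those of its graph.

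\begin{thm}[Reduction Map Theorem]\label{main-thm}
Let $X$ be a compact complex manifold in class $\mathcal C$. Let $T$ be a closed positive $(1,1)$-current on $X$, with Siu decomposition $T=\sum a_i[D_i]+R$. Then there are a dominant meromorphic map $f:X\dashrightarrow Y$ to a compact K\"ahler manifold, a dense Zariski open set $Y^0\subset Y$ over which the fibres are irreducible, and a thin set $\Sigma\supset Y\setminus Y^0$ with the following properties.
\begin{itemize}
\item[(i)] For $y\in Y^0$, every subvariety of $F_y$ not contained in $E_+(T)$ is numerically trivial. For $y\notin\Sigma$ this includes $F_y$ itself.
\item[(ii)] Let $y\notin\Sigma$ and $x\in F_y\setminus E_+(T)$. Then $f$ is holomorphic at $x$, and every numerically trivial subvariety through $x$ lies in $F_y$. In particular, for $x$ outside a thin set, all curves $C\ni x$ with $\dim f(C)>0$ satisfy $T.C>0$.
\item[(iii)] $R=f^*S$ for a closed positive $(1,1)$-current $S$ on $Y$.
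\item[(iv)] For $y\notin\Sigma$, the points of indeterminacy of $f$ on $F_y$ are exactly the points of $F_y\cap E_+(R)$. Hence $f$ is almost holomorphic iff the very general fibre misses $E_+(R)$.
\end{itemize}
Properties (i) and (ii) determine $f$ up to bimeromorphic equivalence of $Y$.
\end{thm}

\noindent
Parts (i) and (ii) answer the question of \cite{BCE02}. Here Tsuji's requirement that $(L,h)$ be well defined on the very general fibre is read as $F_y\not\subset E_+(T)$, which is what his intersection numbers need. (The metric itself can be infinite on a non-thin set of fibres, already when $X$ is a curve.) Part (iii) extends the decomposition theorem \cite[Thm.~1.6]{Eck04a}, in which $Y$ is a point. Part (iv) shows that the phenomenon in the counterexample of \cite{BCE02}, a pencil of lines whose base point has positive Lelong number, is the only obstruction to being almost holomorphic.

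The construction also works on subvarieties to which $T$ cannot be restricted. This gives a description with no exceptional set besides $E_+(T)$:

\begin{cor}\label{all-cor}
For $X$ and $T$ as above there are countably many subvarieties $X_j\subset X$, dominant meromorphic maps $f_j:X_j\dashrightarrow Y_j$ and dense Zariski open sets $Y_j^0\subset Y_j$ such that a subvariety $Z\not\subset E_+(T)$ is numerically trivial iff it lies in a fibre of some $f_j$ over $Y_j^0$.
\end{cor}

\noindent
To compare with \cite{Eck04a}, call $Z$ \textbf{trivial by restriction} if the pull back of $T$ to a desingularization of $Z$ is defined and is a countable sum of divisors. For projective $Z$ and curvature currents this is Eckl's notion \cite[\S 2.3]{Eck04b}.

\begin{thm}\label{comp-thm}
Let $X$, $T$ and $f$ be as in Theorem~\ref{main-thm}.
\begin{itemize}
\item[(a)] A numerically trivial subvariety to which $T$ can be restricted is trivial by restriction.
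\item[(b)] In every irreducible compact family of subvarieties covering $X$, the two notions agree for all parameters outside a pluripolar set.
\item[(c)] There is a positive singular metric on $\cO_{\PP^2}(1)$ such that, among the lines not contracted by $f$, uncountably many are trivial by restriction and infinitely many are numerically trivial.
\end{itemize}
\end{thm}

\noindent
By (a) and (b), $f$ and Eckl's map contract each other's general fibres, so they coincide in his setting. By (c), the set $\Sigma$ cannot be chosen analytic, and Theorem~\ref{main-thm}(ii) is false for the restricted numbers.

For those numbers, \cite[Thm.~1.7(ii)]{Eck04a} states positivity outside a pluripolar set of \emph{points}, whereas (b) concerns \emph{parameters}. The passage from parameters to points in \cite[Lemma~3.2]{Eck04a} assumes that a pluripolar set of cycles sweeps out a pluripolar set. The tangent lines of the curve $w=e^z$ show that this can fail. The pointwise statement for the restricted numbers is neither used nor decided here.

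Finally, the assumption on $X$ cannot be dropped:

\begin{thm}\label{nonK-thm}
On every compact complex surface there is a map satisfying (i) and (ii) of Theorem~\ref{main-thm}, with $Y$ not necessarily K\"ahler. On the other hand, there is a compact complex threefold $X$ carrying a line bundle $L$ with a smooth semipositive metric, such that no dominant meromorphic map from $X$ to a compact complex space has both of the following properties:
\begin{itemize}
\item $L$ has degree $0$ on all curves in almost every fibre;
\item all curves of $L$-degree $0$ through almost every point are contracted.
\end{itemize}
\end{thm}

\noindent
The proof of Theorem~\ref{main-thm} has the following steps.
\begin{itemize}
\item[(a)] The current is replaced by the sequence of its Demailly approximations. Restricting this sequence instead of $T$ is the idea of the trace operator of Darvas and Xia \cite{DX24}. Numerical triviality then behaves algebraically in families.
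\item[(b)] Along a fibration with numerically trivial fibres, the limit class of Definition~\ref{triv-def} descends to the base in codimension one. Moreover, blowing up reveals no further singularities over codimension one points of the base.
\item[(c)] This yields a version of \cite[Key Lemma~1.9]{Eck04a} in which the base is arbitrary and the multisection need not be general:
\begin{keylem}\label{key-lem}
Let $p:V\to B$ be a fibration of compact K\"ahler manifolds and $g:V\to X$ a holomorphic map. Assume that $g(V_b)$ is numerically trivial for a non-thin set of regular values $b$, and that $g(W)$ is numerically trivial for one subvariety $W\subset V$ with $p(W)=B$. Then $g(V)$ is numerically trivial.
\end{keylem}
\item[(d)] As in \cite{Tsu00} and \cite{Eck04a}, one shows that a covering family of numerically trivial subvarieties of maximal dimension is a fibration.
\end{itemize}

\noindent
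For numerical classes on projective varieties, descent statements as in (b) and a counterpart of (c) are due to Nakayama \cite[III.5]{Nak04} and Lehmann \cite{Leh11a,Leh11b}. The use of Zariski's lemma and of flattening below follows them. Numerically trivial \emph{foliations} of currents on arbitrary complex manifolds were constructed in \cite{Eck04b}. The quotient of a projective manifold by one covering family along which a current vanishes is discussed in \cite[\S\S 1.4, 2.1]{CP26}.

Parts (i) and (ii) will be proven for a general kind of approximating sequence (Theorem~\ref{tower-thm}). In this way Tsuji's fibration, the nef reduction of \cite{BCE02}, and a K\"ahler counterpart of the pseudo-effective reduction of \cite{Eck05,Leh11a} come from one construction.

\subsubsection*{Notation}
Manifolds are connected, and subvarieties are compact and irreducible. ``Very general'' means outside a thin set. The letters $V$ and $B$, with or without decorations, denote compact K\"ahler manifolds, and $\omega_V,\omega_B$ are K\"ahler forms. Subvarieties of manifolds in class $\mathcal C$ have K\"ahler desingularizations \cite{Var89}.

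A \textbf{fibration} $p:V\to B$ is a surjective holomorphic map with connected fibres $V_b$. For any surjective $p$, a real divisor is \textbf{vertical} (resp.\ \textbf{$p$-exceptional}) if the images of its components have codimension at least $1$ (resp.\ $2$).

We normalize $dd^c\log|z|=\delta_0$. If $T=dd^c\phi$ locally, $\cI(T)$ consists of the germs $H$ with $|H|^2e^{-2\phi}$ integrable. For the theorems of Siu and Skoda see \cite[(2.10), (2.18), (5.6)]{Dem00}.

\section{Intersection numbers}\label{int-sec}

\subsection{Towers of currents}\label{tower-ssec}

Let $X$ be a compact complex manifold with a hermitian form $\omega$.

\begin{Def}
A \textbf{tower} on $X$ is a sequence of closed real $(1,1)$-currents $T_k$ in a fixed Bott--Chern class $\alpha$, with local potentials $\phi_k$, such that
\begin{itemize}
\item[(i)] $T_k\ge-\epsilon_k\omega$ with $\epsilon_k\to0$;
\item[(ii)] $\phi_k=\frac{c_k}2\log\sum_i|H_i|^2+O(1)$, where $c_k>0$ and the $H_i$ are local generators of a coherent ideal $0\ne\fa_k\subset\cO_X$;
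\item[(iii)] $\phi_{k+1}\le\phi_k+O(1)$.
\end{itemize}
The union of the zero sets of the $\fa_k$ is denoted by $\Sing$.
\end{Def}

\noindent
Towers come from Demailly's approximation theorem \cite[Prop.~3.7 and its proof]{Dem92}. It associates with a closed current $T\ge-c\omega$ currents $T^{(m)}\in\{T\}$ such that $T^{(m)}\ge-(c+o(1))\omega$, $T^{(m)}$ is less singular than $T$, and $T^{(m)}$ has singularities as in (ii) with ideal $\cI(mT)$ and coefficient $1/m$. Moreover, by \cite{DEL00},
\begin{equation}\label{subadd-eq}
\cI((m+m')T)\subset\cI(mT)\cdot\cI(m'T).
\end{equation}
There are three basic examples.
\begin{itemize}
\item[(1)] For $T\ge0$, the currents $T^{(2^k)}$ form the \textbf{tower of $T$}. By Skoda's lemma, $\Sing=E_+(T)$.
\item[(2)] A nef class contains a tower of smooth forms, and $\Sing=\emptyset$.
\item[(3)] Let $\alpha$ be pseudo-effective, and let $S_k\in\alpha$ have minimal singularities among the currents $\ge-\omega/k$. Then the $S_k^{(m_k)}$ form a tower if the $m_k$ are rapidly increasing powers of $2$. Here $\Sing$ is the non-nef locus of \cite{Bou04}.
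\end{itemize}

Fix a tower. A holomorphic map $g:V\to X$ is \textbf{admissible} if $g(V)\not\subset\Sing$. By Baire's theorem this means that $\fa_k\cdot\cO_V\neq0$ for all $k$. The same word is used for subvarieties.

For admissible $g$, write $\fa_k\cdot\cO_V$ as the product of the ideal of a divisor and an ideal whose zero set $A_k(g)$ has codimension at least $2$. Let $D_k(g)$ be $c_k$ times this divisor. By Siu's decomposition,
\[ R_k(g):=g^*T_k-[D_k(g)]\ge-\epsilon_kg^*\omega , \]
and $R_k(g)$ has locally bounded potentials off $A_k(g)$. Hence the $D_k(g)$ have bounded volume. They increase with $k$, so they converge to a countable sum of divisors $D(g)$ of finite volume. Put
\[ \beta(g):=g^*\alpha-\{D(g)\}=\lim_{k\to\infty}\{R_k(g)\}\in H^{1,1}(V,\mathbb R). \]
The map $g$ is called \textbf{trivial} if it is admissible and $\beta(g)=0$.

\begin{lem}\label{pos-lem}
The class $\beta(g)$ is pseudo-effective. If $\Gamma\subset V$ is a prime divisor and $\Omega$ is a product of $\dim V-2$ smooth closed semipositive $(1,1)$-forms, then $\int_\Gamma\beta(g)\wedge\Omega\ge0$.
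\end{lem}
\begin{proof}
For a constant $C$, the currents $R_k(g)+C\epsilon_k\omega_V$ are positive. They can be pulled back to a desingularization of $\Gamma$, because $\Gamma\not\subset A_k(g)$. Let $k\to\infty$.
\end{proof}

\subsection{Pull backs and families}

\begin{lem}\label{pull-lem}
Let $\mu:V'\to V$ be holomorphic and $g\mu$ admissible.
\begin{itemize}
\item[(a)] $N:=D(g\mu)-\mu^*D(g)$ is effective, and $\mu^*\beta(g)=\beta(g\mu)+\{N\}$. If $\mu^*\beta(g)=0$, then $g\mu$ is trivial.
\item[(b)] If $\mu$ is surjective, then $N$ is a finite $\mu$-exceptional divisor, and $g$ is trivial iff $g\mu$ is. If $\mu$ is a modification, then $\mu_*\beta(g\mu)=\beta(g)$.
\end{itemize}
\end{lem}
\begin{proof}
The components of $D(g)$ lie in $g^{-1}(\Sing)$. So none of them contains $\mu(V')$, and $\mu^*D(g)$ is defined term by term. The divisor $D_k(g\mu)-\mu^*D_k(g)$ is effective and supported on $\mu^{-1}(A_k(g))$. The formula in (a) follows in the limit. If a sum of two pseudo-effective classes vanishes, both do. This proves (a).

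If $\mu$ is surjective, the components of $N$ are $\mu$-exceptional, and there are only finitely many such prime divisors. This gives the assertion on modifications. Let $v=\dim V$ and $e=\dim V'-v$. If $\beta(g\mu)=0$, then
\[ \int_{V'}\mu^*\big(\beta(g)\wedge\omega_V^{v-1}\big)\wedge\omega_{V'}^e=\int_N\mu^*\omega_V^{v-1}\wedge\omega_{V'}^e=0 . \]
The left side is a positive multiple of the mass of the pseudo-effective class $\beta(g)$. Hence $\beta(g)=0$.
\end{proof}

\noindent
Two maps with the same image are dominated by a desingularized component of their fibre product. So the triviality of $g$ depends only on $g(V)$, and one can speak of \textbf{trivial subvarieties}. Points outside $\Sing$ are trivial. By (a), admissible subvarieties of trivial subvarieties are trivial.

If $V$ is projective, a very general complete intersection curve $C\subset V$ is admissible and misses all $A_k(g)$, so that $\beta(g_{|C})=\beta(g)_{|C}$. Therefore an admissible projective subvariety is trivial iff all its admissible curves are.

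\begin{lem}\label{fam-lem}
Let $p:V\to B$ be a fibration and $g:V\to X$ admissible. For very general $b$, the map $g_b=g_{|V_b}$ is admissible and $\beta(g_b)=\beta(g)_{|V_b}$. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $g_b$ is trivial for a non-thin set of regular values $b$;
\item[(b)] $\beta(g)_{|V_b}=0$ for all regular values $b$;
\item[(c)] $g_b$ is trivial for all regular values $b$ for which it is admissible.
\end{itemize}
\end{lem}
\begin{proof}
Fix $k$. For $b$ in a dense Zariski open set, $\fa_k\cdot\cO_{V_b}\ne0$ and $A_k(g)\cap V_b$ has codimension at least $2$ in $V_b$. For these $b$ one has $D_k(g_b)=D_k(g)_{|V_b}$. This proves the first assertion. By Ehresmann's theorem, the vanishing of $\beta(g)_{|V_b}$ does not depend on the regular value $b$, so (a) implies (b). Lemma~\ref{pull-lem}(a) shows that (b) implies (c), and (c) implies (a) by the first assertion.
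\end{proof}

\noindent
Under these conditions $g$ is called \textbf{trivial along $p$}.

\subsection{The tower of a positive current}

Consider the tower of a current $T\ge0$. By (\ref{subadd-eq}), the divisors of Definition~\ref{triv-def} satisfy $G_{m+m'}\ge G_m+G_{m'}$. So $G_m/m\le D(g)$, and $G_m/m\to D(g)$ coefficient by coefficient. By dominated convergence, the classes in Definition~\ref{triv-def} tend to $\beta(g)$. Thus ``trivial'' means ``numerically trivial''.

If $g:\tilde C\to C$ normalizes a curve and $T$ is the curvature current of $(L,h)$, then $\deg(mg^*L-G_m)\ge0$, and Riemann--Roch gives
\[ T.C=\lim_{m\to\infty}\frac1m h^0\big(\tilde C,\cO_{\tilde C}(mg^*L)\otimes\cI(h^m)\cdot\cO_{\tilde C}\big). \]
This is Tsuji's number, see \cite[Def.~2.9]{Tsu00} and the remark following it.

\begin{prop}\label{siu-prop}
If $g^*T$ is defined, then $g^*T\ge[D(g)]$. If $g$ is surjective, then $D(g)$ is the divisorial part of $g^*T$, so that $\beta(g)$ is the class of its residual part.
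\end{prop}
\begin{proof}
The inequality holds because $T^{(m)}$ is less singular than $T$. Let $g$ be surjective, let $\Gamma\subset V$ be a prime divisor, and let $\nu$ be the generic Lelong number of $g^*T$ along $\Gamma$. Take a general point $v\in\Gamma$. Take a holomorphic function $H$ with $\int_U|H|^2e^{-2m\phi}d\lambda<\infty$ on a coordinate neighborhood $U$ of $g(v)$, where $T=dd^c\phi$. The smooth fibres of $g$ all have the same volume, so with $e=\dim V-\dim X$,
\[ \int_{g^{-1}(U)}|H\circ g|^2e^{-2m\phi\circ g}\,g^*d\lambda\wedge\omega_V^e<\infty . \]
Near $v$, the form $g^*d\lambda\wedge\omega_V^e$ dominates $|J|^2$ times a volume form, where $J\not\equiv0$ is a maximal minor of the Jacobian matrix of $g$. Also $\phi\circ g\le\nu\log|t|+O(1)$ for a local equation $t$ of $\Gamma$. Hence
\[ \ord_\Gamma(H\circ g)>m\nu-\ord_\Gamma J-1 . \]
Dividing by $m$ and letting $m\to\infty$ gives $\ord_\Gamma D(g)\ge\nu$.
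\end{proof}

\subsection{Proof of Theorem~\ref{comp-thm}}

This subsection is not used in the proof of Theorem~\ref{main-thm}. Part (a) holds because $g^*T-[D(g)]$ is a positive current in the class $\beta(g)=0$.

Part (b) needs a special case of Xia's local analytic Bertini theorem \cite[Thm.~1.1]{Xia26}. A short proof is included. The use of positivity of direct images for such statements goes back to \cite{Xia21}.

\begin{lem}\label{bert-lem}
Let $U\subset\CC^r$ be a ball and $\Delta$ the unit disc. Let $\psi$ be plurisubharmonic on $U\times\Delta$ with $e^{-2\psi}\in L^1_{\rm loc}$. Then $e^{-2\psi(b,\cdot)}\in L^1_{\rm loc}(\Delta)$ for all $b$ outside a pluripolar set.
\end{lem}
\begin{proof}
By exhaustion and rescaling, assume that the hypotheses hold near the closure of $U\times\Delta$. By Fubini's theorem the radii in the exhaustion can be chosen so that the following holds for almost every $b$: for all $P\in\mathbb Q(i)[z]$, the mean of $|P|^2e^{-2\psi(b,\cdot)}$ over $|z|=t$ has a Lebesgue point at $t=1$. Let $M(b)$ be the mean of $\psi(b,\cdot)$ over $|z|=1$, a plurisubharmonic function. Put
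\[ m_j(b)=\inf\Big\{\frac{j+1}\pi\int_\Delta|H|^2e^{-2\psi(b,\cdot)}d\lambda\ :\ H\in\cO(\Delta),\ H=z^j+O(z^{j+1})\Big\} \]
and $w_N=-\frac1N\sum_{j<N}\log m_j$.

For smooth $\psi$, the weighted Bergman spaces form a semipositive bundle over $U$ \cite[Thm.~1.1]{Ber09}. Up to a constant, $m_0\cdots m_{N-1}$ is the determinant of the quotient metric on $(N-1)$-jets at $0$. So $w_N$ is plurisubharmonic. By decreasing approximation and Montel's theorem, the same holds for general $\psi$.

Jensen's formula and the convexity of $\exp$ show that the mean of $|H|^2e^{-2\psi}$ over $|z|=t$ is at least $t^{2j}e^{-2M}$. Hence $m_j\ge e^{-2M}$. Conversely, take $H=z^jP$ with $P(0)=1$. For almost every $b$, this bounds $\limsup_j m_j(b)$ by the mean of $|P|^2e^{-2\psi}$ over $|z|=1$. By Szeg\H o's theorem, the infimum of these means is $e^{-2M(b)}$. Thus $w_N\le2M$, and $w_N\to2M$ almost everywhere. Negligible sets are pluripolar \cite{BT82}, so
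\[ \limsup_{N\to\infty}w_N=2M>-\infty \]
outside a pluripolar set.

Now let $e^{-2\psi(b,\cdot)}$ be non-integrable near $z_0\in\Delta$. Then every $H$ with finite integral vanishes at $z_0$. If $z_0=0$, then $w_N(b)=-\infty$. Otherwise Jensen's formula gives $m_j(b)\ge\frac{j+1}{j+2}|z_0|^{-2}e^{-2M(b)}$, so that $\limsup w_N(b)\le2M(b)+2\log|z_0|$. In both cases $b$ lies in the pluripolar set above.
\end{proof}

\noindent
To prove (b), desingularize the family. This gives a fibration $p:V\to B$ and a surjective map $g:V\to X$ such that the general $g_b$ desingularizes the corresponding member. Write $g^*T=[D(g)]+R'$, and let $\psi$ denote local potentials of $R'$. Outside a pluripolar set of parameters, these currents can be restricted to $V_b$.

Fix $m$. By Proposition~\ref{siu-prop}, the analytic set $\{\nu(R',\cdot)\ge1/m\}$ meets the general fibre in codimension at least $2$. Off this set, $e^{-2m\psi}$ is locally integrable. Cover its complement, over the regular values of $p$, by countably many charts $U\times\Delta^d$ in which $p$ is the projection. In each chart and for each of the $d$ coordinate directions, choose a countable dense set of parallel discs $\Delta\subset\Delta^d$ such that $e^{-2m\psi}$ is locally integrable on $U\times\Delta$.

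Suppose that $b$ is general and $R'_{|V_b}\ge\frac1m[\Gamma]$ for a prime divisor $\Gamma$. Then $\Gamma$ meets one of the discs $\{b\}\times\Delta$, and $e^{-2m\psi}$ is not locally integrable on that disc. By Lemma~\ref{bert-lem}, $R'_{|V_b}$ therefore has no divisorial part for $b$ outside a pluripolar set. If for such a $b$ the current $g_b^*T$ is a sum of divisors, then $R'_{|V_b}=0$. Hence $\beta(g)_{|V_b}=0$, and $g_b$ is trivial. Together with (a) this proves (b).

For (c), let $(a_j)_{j\ge1}$ be a dense sequence of distinct points in $\Delta$. Put
\[ u(w)=\sum_j2^{-j}\log|w-a_j|,\qquad \phi(z,w)=\max(\log|z|,u(w)). \]
The function $\phi$ has logarithmic growth, so it defines a positive metric on $\cO_{\PP^2}(1)$. Its curvature $T$ can be restricted to every line $C_a=\{w=a\}$.

If $u(a)>-\infty$, then $T_{|C_a}$ is the invariant measure on a circle, and $C_a$ is not numerically trivial by (a). So $f$ does not contract the general $C_a$, and hence contracts only finitely many of them. If $u(a)=-\infty$, then $T_{|C_a}$ is a Dirac measure. These $a$ contain a dense $G_\delta$ subset of $\Delta$, so there are uncountably many.

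Finally, near $(0,a_j)$ one has $\phi\le\max(\log|z|,2^{-j}\log|w-a_j|)+O(1)$. The multiplier ideals of the right side are monomial. Integration over $|w-a_j|\le|z|^{2^j}$ shows that $z^l$ lies in the $m$-th one only if $l>m-1-2^j$. Hence $T.C_{a_j}=0$. \hfill$\Box$

\section{The Reduction Map Theorem}

\noindent
Until the end of subsection~\ref{constr-ssec}, an arbitrary tower on $X$ is fixed.

\subsection{Descent along trivial fibres}

Let $p:V\to B$ be a fibration with $r=\dim B\ge1$ and general fibres of dimension $d$. Let $B^0$ be the set of its regular values. The local part of the first lemma is \cite[Lemma~2.5]{Eck04b}.

\begin{lem}\label{desc-lem}
Let $R'$ be a closed positive $(1,1)$-current on $V$ whose class vanishes on the smooth fibres. Then $R'=p^*S+[E]$, where $S$ is a closed positive $(1,1)$-current on $B$ and $E$ is a real divisor supported over $B\setminus B^0$.
\end{lem}
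\begin{proof}
If $d\ge1$, the positive measure $R'\wedge\omega_V^{d-1}\wedge p^*\omega_B^r$ has total mass $0$. So in local coordinates $(b,z)$ over $B^0$ the coefficients of $dz_j\wedge d\bar z_j$ in $R'$ vanish. By positivity, so do all coefficients involving some $dz_j$ or $d\bar z_j$. By closedness, the remaining ones do not depend on $z$. As the fibres are connected, $R'$ is a pull back over $B^0$. This is also true if $d=0$.

The closed positive current $S=p_*(R'\wedge\omega_V^d)/\int_{V_b}\omega_V^d$ therefore satisfies $R'=p^*S$ over $B^0$. The difference $R'-p^*S$ is closed, of order zero and supported on a proper analytic subset. By the support theorem it is a real divisor.
\end{proof}

\begin{lem}\label{zar-lem}
Let $g:V\to X$ be trivial along $p$. Suppose that $\beta(g)=p^*\xi+\{E\}$ with $\xi\in H^{1,1}(B,\mathbb R)$ and a finite vertical real divisor $E$. Then $E-p^*\Theta$ is $p$-exceptional for some real divisor $\Theta$ on $B$.
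\end{lem}
\begin{proof}
Let $\Theta_0\subset B$ be a prime divisor. Let $\Gamma_1,\dots,\Gamma_l$ be the prime divisors mapping onto it, and put $e_i=\ord_{\Gamma_i}E$. After subtracting a multiple of $p^*\Theta_0$ from $E$ and changing $\xi$, one has $\min e_i=0$. It suffices to show that then all $e_i$ vanish.

Assume not. The fibre over a general point of $\Theta_0$ is connected, lies in $\bigcup\Gamma_i$ and meets every $\Gamma_i$. So there are $i,j$ with $e_i>0=e_j$ such that $\Gamma_i\cap\Gamma_j$ maps onto $\Theta_0$. In particular $d\ge1$. Put $\Omega=\omega_V^{d-1}\wedge p^*\omega_B^{r-1}$. Since $\beta(g)$ vanishes on the smooth fibres,
\[ \int_V\beta(g)\wedge p^*\{\Theta_0\}\wedge\Omega=0 . \]
By Lemma~\ref{pos-lem}, every component of $p^*\Theta_0$ contributes a non-negative term. Hence $\int_{\Gamma_j}\beta(g)\wedge\Omega=0$.

On the other hand, $\int_{\Gamma_j}p^*\xi\wedge\Omega=0$ because $\dim\Theta_0=r-1$. A component $\Gamma$ of $E$ differs from $\Gamma_j$. The integral of $\Omega$ over the effective cycle $\Gamma\cdot\Gamma_j$ is positive if $\Gamma\cap\Gamma_j$ maps onto $\Theta_0$, and zero otherwise. In the first case $\Gamma$ is one of $\Gamma_1,\dots,\Gamma_l$, so its coefficient is positive. This case occurs for $\Gamma=\Gamma_i$. Therefore $\int_{\Gamma_j}\beta(g)\wedge\Omega>0$, a contradiction.
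\end{proof}

\begin{prop}\label{desc-prop}
Let $g:V\to X$ be trivial along $p$.
\begin{itemize}
\item[(a)] $\beta(g)=p^*\gamma+\{E\}$ for a class $\gamma$ on $B$ and a $p$-exceptional real divisor $E$.
\item[(b)] For every modification $\mu:V'\to V$, the divisor $D(g\mu)-\mu^*D(g)$ is $p\mu$-exceptional.
\end{itemize}
\end{prop}
\begin{proof}
For (a), apply Lemma~\ref{desc-lem} to a positive current in $\beta(g)$, and then Lemma~\ref{zar-lem}.

The divisor $N$ in (b) is finite, effective and $\mu$-exceptional by Lemma~\ref{pull-lem}. The map $g\mu$ is trivial along $p\mu$, since the general fibres of $p$ and $p\mu$ have the same images in $X$. So $\{N\}=\mu^*\beta(g)-\beta(g\mu)$ vanishes on the general fibre, and $N$ is vertical. Now apply Lemma~\ref{zar-lem} to
\[ \beta(g\mu)=(p\mu)^*\gamma+\{\mu^*E-N\}. \]
It shows that $N-(p\mu)^*\Theta$ is $p\mu$-exceptional for some $\Theta$. If $\Theta$ had a component $\Theta_0$, the strict transform of a prime divisor of $V$ mapping onto $\Theta_0$ would occur in $N$. But $N$ is $\mu$-exceptional. Hence $\Theta=0$.
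\end{proof}

\subsection{The Key Lemma}

The Key Lemma~\ref{key-lem} will be proven for the given tower. By Lemma~\ref{fam-lem}, $g$ is trivial along $p$. One may assume $\dim B\ge1$.

\smallskip\noindent
\textbf{Step 1.} Reduction to a fibration with a section.

\noindent
Let $B_1\to W$ be a desingularization, and let $B_1^0$ be the preimage of $B^0$. Then $V\times_BB_1^0\to B_1^0$ is a proper submersion with connected fibres and a tautological section. Let $V_1$ be a desingularization of its closure in $V\times B_1$. By Hironaka's flattening theorem \cite{Hir75}, there is a modification $B_2\to B_1$ such that the strict transform of $V_1$ in $V_1\times B_2$ is equidimensional over $B_2$. Let $V_2$ be a desingularization of this strict transform. Both desingularizations are chosen to be isomorphisms over the smooth loci.

Nothing has changed over a dense Zariski open subset of $B_1$. So $p_2:V_2\to B_2$ is a fibration with a meromorphic section. The induced map $g_2:V_2\to X$ has image $g(V)$, is trivial along $p_2$, and maps the section onto $g(W)$.

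By equidimensionality, every $p_2$-exceptional divisor is exceptional for the modification $V_2\to V_1$. Suppose that $\beta(g_2)$ is the class of such a divisor. Then $V_1\to X$ is trivial by the push forward formula of Lemma~\ref{pull-lem}(b), and so is $g(V)$.

Rename $p_2,g_2$ as $p,g$, and write $\beta(g)=p^*\gamma+\{E\}$ as in Proposition~\ref{desc-prop}(a). It remains to show that $\gamma=0$. Resolving the section gives a modification $\tau:B'\to B$ and a holomorphic map $\sigma:B'\to V$ such that $p\sigma=\tau$ and $g\sigma$ is trivial.

\smallskip\noindent
\textbf{Step 2.} The effective divisor $N=D(g\sigma)-\sigma^*D(g)$ is $\tau$-exceptional.

\noindent
Let $\Gamma\subset B'$ be a prime divisor which is not $\tau$-exceptional, and fix $k$. Let $\mu:V'\to V$ be a modification which makes $\fa_k\cdot\cO_{V'}$ invertible and is an isomorphism off the zero set of $\fa_k\cdot\cO_V$. Since $g\sigma$ is admissible, $\sigma$ lifts to a meromorphic map $\sigma':B'\dashrightarrow V'$.

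Near a general point of $\Gamma$ the map $\sigma'$ is holomorphic. There its image misses the support of $D(g\mu)-\mu^*D(g)$, because by Proposition~\ref{desc-prop}(b) this support lies over a subset of codimension at least $2$ in $B$. So near such a point
\[ D_k(g\sigma)=\sigma'^*D_k(g\mu)\le\sigma'^*D(g\mu)=\sigma'^*\mu^*D(g)=\sigma^*D(g), \]
where the first equality uses the invertibility of $\fa_k\cdot\cO_{V'}$. Thus $\ord_\Gamma D_k(g\sigma)\le\ord_\Gamma\sigma^*D(g)$ for every $k$, and $\ord_\Gamma N=0$.

\smallskip\noindent
\textbf{Step 3.} $\gamma=0$.

\noindent
By Lemma~\ref{pull-lem}(a),
\[ \tau^*\gamma+\{\sigma^*E\}=\sigma^*\beta(g)=\beta(g\sigma)+\{N\}=\{N\}. \]
Since $E$ is $p$-exceptional and $p\sigma=\tau$, the divisor $\sigma^*E$ is defined and $\tau$-exceptional. Applying $\tau_*$ gives $\gamma=0$. \hfill$\Box$

\subsection{Construction of the reduction map}\label{constr-ssec}

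\begin{thm}\label{tower-thm}
For every tower on a manifold $X$ in class $\mathcal C$, there are $f$, $Y^0$ and $\Sigma$ satisfying (i) and (ii) of Theorem~\ref{main-thm}, with $\Sing$ in place of $E_+(T)$ and ``trivial'' in place of ``numerically trivial''. The map $f$ is unique up to bimeromorphic equivalence of $Y$.

One can choose $f=p\circ g^{-1}$, with a modification $g:V\to X$ and a fibration $p:V\to Y$, such that every $p$-exceptional divisor is $g$-exceptional.
\end{thm}

\begin{proof}
The Barlet space $\mathcal B_d(X)$ of $d$-cycles has countably many irreducible components. They are compact and in class $\mathcal C$ \cite{Fuj78,Fuj79,Fuj82}.

\smallskip\noindent
\textbf{Step 1.} A maximal covering family.

\noindent
Let $d\ge0$ be the largest integer such that the union of the $d$-dimensional trivial subvarieties is not thin. Let $\Lambda$ be a countable union of proper analytic subsets of $X$ containing $\Sing$ and all trivial subvarieties of dimension $>d$.

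Let $\mathcal M\subset\mathcal B_d(X)$ be the set of trivial subvarieties. Choose a subvariety $\mathcal N\subset\mathcal B_d(X)$ of minimal dimension such that the members of $\mathcal M\cap\mathcal N$ sweep out a non-thin set. By minimality, $\mathcal M\cap\mathcal N$ is not thin in $\mathcal N$. In particular the general cycle in $\mathcal N$ is reduced and irreducible.

Let $Y\to\mathcal N$ be a K\"ahler desingularization, and let $Z_y$ be the support of the cycle belonging to $y$. Let $V$ be a K\"ahler desingularization of the graph
\[ \mathfrak X=\{(y,x):x\in Z_y\}\subset Y\times X, \]
with projections $p:V\to Y$ and $g:V\to X$. The map $g$ is surjective, since its image is not thin. There is a dense Zariski open set $Y^0$ over which $p$ is a submersion, $V_y\to Z_y$ desingularizes a subvariety, and the $Z_y$ are pairwise distinct. So $p$ is a fibration, and $g$ is trivial along $p$ by Lemma~\ref{fam-lem}.

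The points $y\in Y^0$ with $Z_y\subset\Lambda$ form a thin set. Let $\Sigma$ be a countable union of proper analytic subsets containing this set and $Y\setminus Y^0$. Then $Z_y$ is trivial for $y\notin\Sigma$.

\smallskip\noindent
\textbf{Step 2.} If $W\subset V$ is a subvariety such that $g(W)$ is trivial and $p(W)\not\subset\Sigma$, then $p(W)$ is a point.

\noindent
Put $A=p(W)$ and $A^0=A_{\rm reg}\cap Y^0$. The closure $\widehat W$ of $p^{-1}(A^0)$ is a subvariety. It contains $W$ and all $V_y$ with $y\in A\cap Y^0$. Desingularize $\widehat W\to A$ without changing it over $A^0$. The result is a fibration whose fibres over the non-thin set $A^0\setminus\Sigma$ have trivial images. The strict transform of $W$ maps onto its base. By the Key Lemma, $g(\widehat W)$ is trivial.

Now $g(\widehat W)\not\subset\Lambda$, because it contains $Z_y$ for some $y\notin\Sigma$. Hence $\dim g(\widehat W)\le d$. It follows that $Z_y=g(\widehat W)$ for all $y\in A\cap Y^0$. These $Z_y$ are pairwise distinct, so $A$ is a point.

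\smallskip\noindent
\textbf{Step 3.} $g$ is a modification.

\noindent
Let $V^*$ be the set of $v\in V$ such that $p(v)\notin\Sigma$, the map $g$ is a submersion at $v$, and $V\to\mathfrak X$ is an isomorphism over a neighborhood of the image of $v$. The complement of $V^*$ is thin.

Let $v,v'\in V^*$ with $g(v)=g(v')$, and put $y=p(v)$, $y'=p(v')$. As $g$ is a submersion at $v'$, some component $W$ of $g^{-1}(Z_y)$ through $v'$ maps onto $Z_y$. By step 2, $W\subset V_{y'}$. Thus $Z_y=Z_{y'}$, so $y=y'$ and $v=v'$.

So $g$ is injective outside a thin set. A positive dimensional component of a fibre through a point of $V^*$ would meet $V^*$ in infinitely many points. Hence $g$ is generically finite. Then $g(V\setminus V^*)$ is thin, and $g$ has degree one.

\smallskip\noindent
\textbf{Step 4.} The properties of $f=p\circ g^{-1}$.

\noindent
The fibres of $f$ are $F_y=Z_y$, and (i) follows from Lemma~\ref{fam-lem}(c).

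Let $y\notin\Sigma$ and $x\in F_y\setminus\Sing$. The set $g^{-1}(x)$ is connected and meets $V_y$. The point $x$ is a trivial subvariety. So by step 2, each component of $g^{-1}(x)$ that meets $V_y$ lies in $V_y$. Hence $g^{-1}(x)\subset V_y$, and $f$ is holomorphic at $x$ by Zariski's main theorem. If $Z\ni x$ is trivial, choose a component $W$ of $g^{-1}(Z)$ mapping onto $Z$. It meets $g^{-1}(x)\subset V_y$. By step 2, $W\subset V_y$, and so $Z\subset F_y$. This proves (ii).

By (i) and (ii), the fibre through a very general point is the largest trivial subvariety through this point. This gives uniqueness.

Finally, all fibres of $\mathfrak X\to Y$ have dimension $d$. So a $p$-exceptional divisor has an image of codimension at least $2$ in $\mathfrak X$, and hence in $X$.
\end{proof}

\noindent
For a nef class $\alpha$, example (2) of subsection~\ref{tower-ssec} has $\Sing=\emptyset$ and $\beta(g)=g^*\alpha$. So $f$ is almost holomorphic, and for projective $X$ it is the nef reduction of \cite{BCE02}.

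\subsection{Proof of Theorem~\ref{main-thm} and Corollary~\ref{all-cor}}

Apply Theorem~\ref{tower-thm} to the tower of $T$. It remains to prove (iii) and (iv). As usual, $f^*S$ means $g_*p^*S$. The following result of Favre \cite{Fav99} is used: if $q$ is a holomorphic germ at $x$ which is generically a submersion, then $\nu(q^*S,x)\le C\,\nu(S,q(x))$ for a constant $C$.

\smallskip\noindent
\textit{Proof of (iii).}
Let $R'$ be the residual part of $g^*T$. Its class is $\beta(g)$ by Proposition~\ref{siu-prop}. Moreover $g_*R'=R$, since $g$ is an isomorphism outside a subset of codimension $2$ in $X$. If $Y$ is a point, then $R'=0$. Otherwise Lemma~\ref{desc-lem} gives $R'=p^*S+[E]$.

Over $Y^0$ the current $S$ has no divisorial part, because $R'$ has none. Subtract from $S$ its divisorial part along $Y\setminus Y^0$, and change $E$ accordingly. Then $E_+(S)$ contains no divisor. If a prime divisor $\Gamma\subset V$ is not $p$-exceptional, then $p(\Gamma)\not\subset E_+(S)$. By Favre's inequality, $p^*S$ has generic Lelong number $0$ along $\Gamma$. The same holds for $R'$, so $\ord_\Gamma E=0$. Thus $E$ is $p$-exceptional, hence $g$-exceptional, and $R=g_*R'=f^*S$.

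\smallskip\noindent
\textit{Proof of (iv).}
Let $g':V'\to X$ be surjective. Then $g'^*\sum a_i[D_i]=\sum a_i[g'^*D_i]$, because the difference is positive and has class $0$. So $g'^*T$ and $g'^*R$ have the same residual part. By Proposition~\ref{siu-prop} and Lemma~\ref{fam-lem}, the very general member of a covering family is numerically trivial for $T$ iff it is so for $R$.

Apply this to the fibres of the reduction maps of $T$ and of $R$. By (ii), the two maps agree up to a bimeromorphic map of the bases. Enlarge $\Sigma$ so that it contains $E_+(S)$, the locus where this bimeromorphic map is not an isomorphism, and the exceptional set belonging to $R$.

Let $y\notin\Sigma$ and $x\in F_y$. If $x\notin E_+(R)$, then $f$ is holomorphic at $x$ by (ii) for $R$. Conversely, let $f$ be holomorphic at $x$. Then $f(x)=y$. Near $x$, the current $R$ agrees with the holomorphic pull back of $S$ outside an analytic set of codimension $2$, and hence everywhere. Since $\nu(S,y)=0$, Favre's inequality gives $\nu(R,x)=0$.

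The last assertion of (iv) follows because the $y$ for which $F_y$ meets the indeterminacy locus form an analytic set. \hfill$\Box$

\smallskip\noindent
\textit{Proof of Corollary~\ref{all-cor}.}
By induction on the dimension, we find countably many maps accounting for the trivial subvarieties of any admissible subvariety $X_0\subset X$. Let $\pi:V\to X_0$ be a desingularization. The currents $\pi^*T_k$ form a tower on $V$, and a subvariety of $V$ is trivial for it iff its image in $X$ is trivial.

Theorem~\ref{tower-thm} now gives $f_0:X_0\dashrightarrow Y_0$ and $Y_0^0$ with two properties. All admissible subvarieties of fibres over $Y_0^0$ are trivial. And every trivial $Z\subset X_0$ lies either in such a fibre or in a fixed thin subset of $X_0$. In the second case, by Baire's theorem, $Z$ lies in one of countably many admissible proper subvarieties of $X_0$. The induction hypothesis applies to these. \hfill$\Box$

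\subsection{Non-K\"ahler manifolds}

This subsection proves Theorem~\ref{nonK-thm}.

\smallskip\noindent
\textit{Surfaces.}
Let $X$ be a surface not in class $\mathcal C$, and write $T=\sum a_i[D_i]+R$. The divisorial part of $\cI(mT)$ is $\sum\lfloor ma_i\rfloor D_i$. Hence $X$ is numerically trivial iff $R=0$. Moreover $0\le T.C\le\{R\}.C$ for all admissible curves $C$, with equality on the right if $C$ misses a certain countable set. If $R=0$, take the constant map.

Let $R\ne0$. By \cite[Ch.~IV, VI]{BHPV04}, either $X$ contains only finitely many curves, or all curves lie in the fibres of an elliptic fibration $p$. Take $f=p$ if $p$ exists and $\{R\}$ has degree $0$ on its fibres. Otherwise the numerically trivial curves lie in a thin set, and $f=\mathrm{id}$ works.

\smallskip\noindent
\textit{A threefold.}
The example is a quotient of Schottky type; compare \cite{Lar98} for such constructions. For $z\in(\PP^1)^3$, let $\rho(z)\in[-\infty,\infty]$ be the median of $\log|z_1|,\log|z_2|,\log|z_3|$. The open set $U=\rho^{-1}(\mathbb R)$ consists of the points with at most one coordinate $0$ and at most one coordinate $\infty$. Its complement has codimension $2$, and $\rho:U\to\mathbb R$ is continuous and proper.

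Choose real $\theta_1,\theta_2,\theta_3$ such that $\pi,\theta_1,\theta_2,\theta_3$ are linearly independent over $\mathbb Q$, and put
\[ \kappa(z)=(e^{1+i\theta_1}z_1,\ e^{1+i\theta_2}z_2,\ e^{1+i\theta_3}z_3). \]
Then $\rho\circ\kappa=\rho+1$, so $X=U/\langle\kappa\rangle$ is a compact complex threefold. By Levi's extension theorem, a meromorphic function on $X$ gives a $\kappa$-invariant rational function on $(\PP^1)^3$. Since $\langle\kappa\rangle$ is Zariski dense in $(\CC^*)^3$, such a function is constant.

The map $q=z_1/z_2:U\to\PP^1$ is holomorphic, and $q\circ\kappa=e^{i(\theta_1-\theta_2)}q$. This rotation lifts to an isometry of $\cO(1)$ with the Fubini--Study metric. So $q^*\cO(1)$ descends to a line bundle $L$ on $X$ with a smooth semipositive metric. It has positive degree on the image of $\PP^1\times\{(1,1)\}$.

For $a,b\in\CC^*$, the curve $\{(a,b)\}\times\PP^1$ lies in $U$ and embeds into $X$. Its image $C_{a,b}$ satisfies $L.C_{a,b}=0$. Fix a hermitian metric on $X$ and lift it to $U$. The curve $\{(a,b)\}\times\PP^1$ meets the compact set $\rho^{-1}(l)$ for every integer $l$ between $\log|a|$ and $\log|b|$. By Lelong's inequality and $\kappa$-invariance, its area in $\{|\rho-l|<\frac12\}$ is then at least a constant $c>0$. Hence
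\begin{equation}\label{area-eq}
\mathrm{area}(C_{a,b})\ge c\,\big(\big|\log|a/b|\big|-1\big).
\end{equation}

Suppose that $f:X\dashrightarrow Y$ has both properties in the theorem. Then $f$ contracts $C_{a,b}$ for almost all $(a,b)$, so $\dim Y\le2$. The base is not a point, because $L$ has positive degree on some curve. It is not a curve, because all meromorphic functions on $X$ are constant.

So $\dim Y=2$. After flattening the graph, the general fibres of $f$ belong to a compact analytic family of $1$-cycles, and therefore have bounded area. But almost every $C_{a,b}$ is a component of such a fibre. This contradicts (\ref{area-eq}). \hfill$\Box$

\begin{thebibliography}{BHPV04}

\bibitem[BCE$^+$02]{BCE02} Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus, Th.~Peternell, S.~Rams, T.~Szemberg, L.~Wotzlaw. A reduction map for nef line bundles. In \emph{Complex geometry (G\"ottingen, 2000)}, 27--36. Springer, 2002.

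\bibitem[Ber09]{Ber09} B.~Berndtsson. Curvature of vector bundles associated to holomorphic fibrations. \emph{Ann. of Math.} 169 (2009), 531--560.

\bibitem[BHPV04]{BHPV04} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven. \emph{Compact complex surfaces}. Second edition. Springer, 2004.

\bibitem[Bou04]{Bou04} S.~Boucksom. Divisorial Zariski decompositions on compact complex manifolds. \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 45--76.

\bibitem[BT82]{BT82} E.~Bedford, B.~A.~Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.} 149 (1982), 1--40.

\bibitem[CP26]{CP26} J.~Cao, M.~P\u aun. Jet estimates and canonical non-vanishing -- a survey. arXiv:2612.21064.

\bibitem[DEL00]{DEL00} J.-P.~Demailly, L.~Ein, R.~Lazarsfeld. A subadditivity property of multiplier ideals. \emph{Michigan Math. J.} 48 (2000), 137--156.

\bibitem[Dem92]{Dem92} J.-P.~Demailly. Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.} 1 (1992), 361--409.

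\bibitem[Dem00]{Dem00} J.-P.~Demailly. Multiplier ideal sheaves and analytic methods in algebraic geometry. Lecture notes, ICTP Trieste, 2000.

\bibitem[DX24]{DX24} T.~Darvas, M.~Xia. The trace operator of quasi-plurisubharmonic functions on compact K\"ahler manifolds. arXiv:2403.08259.

\bibitem[Eck04a]{Eck04a} Th.~Eckl. Tsuji's numerical trivial fibrations. \emph{J. Algebraic Geom.} 13 (2004). Numbering as in arXiv:math/0202279.

\bibitem[Eck04b]{Eck04b} Th.~Eckl. Numerically trivial foliations. \emph{Ann. Inst. Fourier} 54 (2004). Numbering as in arXiv:math/0304312.

\bibitem[Eck05]{Eck05} Th.~Eckl. Numerically trivial foliations, Iitaka fibrations and the numerical dimension. arXiv:math/0508340.

\bibitem[Fav99]{Fav99} C.~Favre. Note on pull-back and Lelong number of currents. \emph{Bull. Soc. Math. France} 127 (1999), 445--458.

\bibitem[Fuj78]{Fuj78} A.~Fujiki. Closedness of the Douady spaces of compact K\"ahler spaces. \emph{Publ. RIMS} 14 (1978), 1--52.

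\bibitem[Fuj79]{Fuj79} A.~Fujiki. Countability of the Douady space of a complex space. \emph{Japan. J. Math.} 5 (1979), 431--447.

\bibitem[Fuj82]{Fuj82} A.~Fujiki. On the Douady space of a compact complex space in the category $\mathcal C$. \emph{Nagoya Math. J.} 85 (1982), 189--211.

\bibitem[Hir75]{Hir75} H.~Hironaka. Flattening theorem in complex-analytic geometry. \emph{Amer. J. Math.} 97 (1975), 503--547.

\bibitem[L\'ar98]{Lar98} F.~L\'arusson. Compact quotients of large domains in complex projective space. \emph{Ann. Inst. Fourier} 48 (1998), 223--246.

\bibitem[Leh11a]{Leh11a} B.~Lehmann. On Eckl's pseudo-effective reduction map. arXiv:1103.1073.

\bibitem[Leh11b]{Leh11b} B.~Lehmann. Numerical triviality and pullbacks. arXiv:1109.4382.

\bibitem[Nak04]{Nak04} N.~Nakayama. \emph{Zariski-decomposition and abundance}. MSJ Memoirs 14, 2004.

\bibitem[Tsu00]{Tsu00} H.~Tsuji. Numerically trivial fibrations. arXiv:math/0001023.

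\bibitem[Var89]{Var89} J.~Varouchas. K\"ahler spaces and proper open morphisms. \emph{Math. Ann.} 283 (1989), 13--52.

\bibitem[Xia21]{Xia21} M.~Xia. Analytic Bertini theorem. arXiv:2110.14971.

\bibitem[Xia26]{Xia26} M.~Xia. Analytic Bertini theorem II -- the local case. arXiv:2607.25230.

\end{thebibliography}

\end{document}
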